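# Second-order asymptotics and the sharp $N^3$ law for the ground state energy of the renormalized Nelson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammari and Falconi proved that the ground state energy of $N$ bosons in the Nelson model converges, in the classical limit, to the minimum of the classical energy. They assumed an ultraviolet cutoff, a massive field and a confining potential, and obtained no error bound. We remove all three assumptions. Whenever the field lowers the classical energy, we prove a two-term expansion $E_N=Ne_H+\mathcal B_*+o(1)$, without assuming uniqueness or non-degeneracy of classical minimizers. For confining, periodic or zero potentials, $\mathcal B_*$ is the minimum of an explicit renormalized Bogoliubov energy over the minimizers. We also prove that the Pekar constant is sharp in the $g^4N^3$ law, as Matte and Møller expected.

## 1. Introduction

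### 1.1 The model

Let $d\ge1$ and $h=-\Delta+V$ on $L^2(\mathbb R^d)$. Here $V$ is real, $V_+\in L^1_{\rm loc}$, and $V_-$ is form-bounded relative to $-\Delta$ with bound less than one. Put $e_0=\inf\operatorname{spec}h$.

Let $\omega(k)=\kappa\sqrt{k^2+m^2}$ with $\kappa>0$ and $m\ge0$. Let $v$ be real and even, with
$$\int v(k)^2\,(1+\omega(k)^{-1})\,(1+|k|)^{-9/4}\,dk<\infty. \tag{1}$$
Write $v^\Lambda=v1_{|k|\le\Lambda}$, $H_f=d\Gamma(\omega)$ and $\phi(\xi)=a^*(\xi)+a(\xi)$. On $L^2_{\rm sym}(\mathbb R^{dN})\otimes\Gamma_s(L^2(\mathbb R^d))$ define
$$H_{N,\Lambda}=\sum_{j=1}^Nh_j+H_f+\frac1{\sqrt N}\sum_{j=1}^N\phi(v^\Lambda e^{-ikx_j})+c_\Lambda,\qquad c_\Lambda=\int_{|k|\le\Lambda}\frac{v^2}{k^2+\omega}\,dk .$$
Set $E_{N,\Lambda}=\inf\operatorname{spec}H_{N,\Lambda}$ and $E_N=\lim_{\Lambda\to\infty}E_{N,\Lambda}$. The limit exists, as shown after Lemma 3.

The main example is $d=3$ and $v=\sqrt{\alpha/\omega}$ with $\alpha>0$. Then $E_N$ is the ground state energy of Nelson's renormalized Hamiltonian [Ne, MM]. The Hamiltonian of [AF1] is a constant multiple of $(H_{N,\infty}-c_\infty)/N$, with $v\in L^2$ and $m>0$.

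Put $f=v/\sqrt\omega$, $\hat\rho(k)=\int e^{-ikx}\rho(x)\,dx$ and $\sigma(\rho)=f\hat\rho$. We write $A[\psi]$ for the quadratic form of $A$. Minimizing the classical Schrödinger–Klein–Gordon energy over the field gives
$$\mathcal E(\psi)=h[\psi]-\|\sigma(|\psi|^2)\|^2,\qquad e_H=\inf_{\|\psi\|=1}\mathcal E(\psi). \tag{2}$$

### 1.2 Previous results

Ammari and Falconi [AF1, Theorem I.2] proved $E_N/N\to e_H$ for $v\in L^2$, $m>0$ and $V\ge0$ confining. They listed error bounds, removal of the cutoff and removal of the confinement as open problems.

The ground states were studied further in [AFO], still with a cutoff and confinement. The regime with a fixed number of particles is treated in [CFO], and the classical functional without cutoffs in [BFP].

For the dynamics, the cutoff was removed in [AF2], and a renormalized Bogoliubov approximation was proved in [FLLM]. The authors of [FLLM] note that they know of no corresponding spectral result.

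Without a cutoff, the best energy bounds I know are those of Matte and Møller [MM], which improve on Bley [Bl]. Let $\omega_m=\sqrt{k^2+m^2}$ and $d=3$. Let $E(g,N)$ be the ground state energy of
$$\sum_j(-\tfrac12\Delta_j)+d\Gamma(\omega_m)+g\sum_j\phi(\omega_m^{-1/2}e^{-ikx_j}),$$
renormalized by adding $Ng^2\int\omega_m^{-1}(\omega_m+k^2/2)^{-1}dk$. They prove that, for large $g^2N$,
$$-256\pi^2g^4N^3-Cg^2N^2\le E(g,N)\le8\pi^4E_Pg^4N^3+C\big(1+m+\ln(g^2N)\big)g^2N^2 .$$
Here
$$E_P=\inf_{\|\psi\|=1}\Big(\|\nabla\psi\|^2-\iint\frac{|\psi(x)|^2|\psi(y)|^2}{|x-y|}\,dx\,dy\Big)$$
is the Pekar energy. The two leading constants differ by a factor of almost 30. Matte and Møller suggest that the upper one is correct.

For bosons with pair interactions, second-order expansions are known for a unique non-degenerate minimizer [Se, LNSS]. They are also known in certain non-unique or degenerate cases [NS] and for translation-invariant gases [BS].

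### 1.3 New results

**Theorem A.** Under the assumptions of §1.1, $E_N/N\to e_H$. If $f\in L^2$, then for every $N$, and even if $v$ is not even,
$$-8\|f\|^2\le E_N-c_\infty-Ne_H\le0 .$$

Now suppose $e_H<e_0$, and let $u\ge0$ minimize $\mathcal E$. Let $h_u$ be the operator with form
$$h[\varphi]-2\operatorname{Re}\langle\sigma(u^2),\sigma(|\varphi|^2)\rangle-\mu\|\varphi\|^2,$$
where $\mu$ is chosen so that $\inf\operatorname{spec}h_u=0$. We will see that $h_uu=0$ and that $h_u$ has a gap on $u^\perp$.

Let $u_k$ be the projection of $e^{ikx}u$ onto $u^\perp$. For $\varphi\perp u$ put $B\varphi=\sigma(u\varphi)$. The operator $Bh_u^{-1/2}$ is Hilbert–Schmidt. With $Z_s=\omega(\omega^2+s^2)^{-1/2}$, define
$$M(s)=4Z_sB\,\frac{h_u}{h_u^2+s^2}\,B^*Z_s, \tag{3}$$
$$\mathcal B(u)=\int v^2\Big[\frac1{k^2+\omega}-\langle u_k,(h_u+\omega(k))^{-1}u_k\rangle\Big]dk+\frac1{2\pi}\int_0^\infty\operatorname{Tr}\big[\log(1-M(s))+M(s)\big]ds. \tag{4}$$
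Both integrals converge absolutely by Lemma 6.

**Theorem B (main result).** Suppose $e_H<e_0$.

(a) The limit $\mathcal B_*=\lim_{N\to\infty}(E_N-Ne_H)$ exists and is finite.

(b) Suppose also that every nonnegative minimizing sequence of $\mathcal E$ has a subsequence that converges in $L^2$ after translations preserving $V$. Then
$$\mathcal B_*=\min\{\mathcal B(u):u\ge0\text{ minimizes }\mathcal E\}.$$

The hypotheses hold in the following cases.

* **The massless Nelson model, with any $\alpha>0$ and any admissible $V$.** IMS localization gives a normalized $\psi$, supported in a ball of radius $L$, with $h[\psi]\le e_0+C/L^2$. Its Coulomb energy $\|\sigma(|\psi|^2)\|^2$ is at least $c/L$. So $e_H<e_0$, and (a) holds unconditionally.
* **Confining $V$ and $v\ne0$.** The ground state $\psi_0$ of $h$ decays exponentially. Hence $\widehat{\psi_0^2}$ is analytic, $\sigma(\psi_0^2)\neq0$, and $e_H<e_0$. Compact embedding gives the hypothesis of (b).
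* **Periodic or zero $V$, with $e_H<e_0$.** The hypothesis of (b) follows from Lemma 5(b) and Rellich's theorem.

If $f\in L^2$, then $\mathcal B(u)-c_\infty=\frac1{2\pi}\int_0^\infty\operatorname{Tr}\log(1-M(s))\,ds<0$. So, for a nonzero even form factor, the error in the theorem of [AF1] is exactly of order $1/N$, and we obtain its coefficient.

**Theorem C.** For each $m\ge0$, with or without Bose symmetry,
$$\frac{E(g,N)}{g^4N^3}\longrightarrow8\pi^4E_P\qquad\text{as }g^2N\to\infty,\text{ uniformly in }N\ge1 .$$

We do not obtain a rate for the remainder in Theorem B, nor a second-order term when $e_H=e_0$.

**Method and credit.** Lemma 1 is a version of Lévy-Leblond's argument [LL, Le]. Lemma 3 uses the Gross transformation [Ne], here centred at the condensate, and a commutator identity in the spirit of [LY]. Theorem C uses the block modes of Lieb and Thomas [LT], and Lemma 7 follows [LNSS].

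Degenerate minimizers are handled by a uniform gap lemma (Lemma 4) and by localizing the empirical measure at the scale of its fluctuations (Proposition 8). The latter is related in spirit to Melin's inequality [Me] and to [BS].

## 2. Three many-body lemmas

Operator relations are meant as quadratic forms. A *state* is a normalized vector in the form domain of $\sum h_j+H_f$. Constants $C$ do not depend on $N$, $\Lambda$ or $K$, and subscripts indicate further dependence.

The *position law* of a state $\Psi$ is the probability density $\|\Psi(x_1,\dots,x_N)\|^2$. Its expectation is $\mathbb E$ and its one-particle marginal is $\rho$. For a function $g$ on $\mathbb R^d$, put $\bar g=N^{-1}\sum_jg(x_j)$. For Hilbert-valued $F$, put $\operatorname{Var}F=\mathbb E\|F-\mathbb EF\|^2$.

For particle operators $F(k)$, write $\phi(F)=\int(a_k^*F(k)+F(k)^*a_k)\,dk$. Completing the square gives, for $t>0$,
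$$\pm\phi(F)\le tH_f+t^{-1}\int\omega^{-1}F(k)^*F(k)\,dk. \tag{5}$$
Only the modes in the support of $F$ are needed in $H_f$.

Let $f^K_x(k)=f(k)e^{-ikx}1_{|k|\le K}$. Its $L^2$ norm $\|f^K\|$ is independent of $x$. Put $\sigma_K(\rho)=\int f_x^K\rho(x)\,dx$ and $\tau_K^2=\int_{|k|>K}f^2/k^2\,dk$.

Integration by parts gives $|\widehat{|\psi|^2}(k)|\le2\|\psi\|\|\nabla\psi\|/|k|$. Hence
$$\|(\sigma-\sigma_K)(|\psi|^2)\|\le2\tau_K\|\psi\|\|\nabla\psi\|,\qquad\|\sigma_K(\rho)\|\le\|f^K\|\,\|\rho\|_1. \tag{6}$$
Since $\tau_K\to0$, the map $\psi\mapsto\sigma(|\psi|^2)$ is $L^2$-continuous on bounded subsets of $H^1$. Also, for normalized $\psi$,
$$\|\psi\|_{H^1}^2\le C(\mathcal E(\psi)-e_H+1). \tag{7}$$

**Lemma 1.** Let $N\ge2$ and let $\Psi$ be a state. There is a random normalized function $\psi\ge0$, determined by the position law, with $\mathbb E\psi^2=\rho$ and $\mathbb E\|\nabla\psi\|^2\le\|\nabla_1\Psi\|^2$. For every bounded Hilbert-valued $g$, the vector $g_\psi=\int g\psi^2$ satisfies
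$$\mathbb E\|\bar g-g_\psi\|^2\le\frac{4\|g\|_\infty^2}N,\qquad\mathbb E\|\bar g\|^2\le\mathbb E\|g_\psi\|^2+\frac{8\|g\|_\infty^2}N .$$

*Proof.* Let $n=\lceil N/2\rceil$ and $t=n/N\in[\frac12,\frac23]$. Let $\mathbb E'$ denote conditional expectation given $x_{n+1},\dots,x_N$, and let $\psi^2$ be the conditional density of $x_1$. The gradient bound is the Hoffmann-Ostenhof inequality, that is, Cauchy–Schwarz in the integrated variables.

Let $g',g''$ be the averages of $g$ over the first $n$ and the last $N-n$ particles, so that $g_\psi=\mathbb E'g'$. Put
$$a=\tfrac12\mathbb E\|g(x_1)-g(x_2)\|^2\le2\|g\|_\infty^2,\qquad b=\operatorname{Re}\mathbb E\langle g(x_1),g(x_2)\rangle .$$
By symmetry, an average over $l$ particles has second moment $b+a/l$, and $\operatorname{Re}\mathbb E\langle g',g''\rangle=b$.

With $D=g'-g''$ we have the orthogonal decomposition
$$\bar g-g_\psi=t(D-\mathbb E'D)-(1-t)\mathbb E'D.$$
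Its second moment is at most $t^2\mathbb E\|D\|^2=at/(N(1-t))\le2a/N$. Finally,
$$\mathbb E\|g_\psi\|^2\ge2\operatorname{Re}\mathbb E\langle g_\psi,g''\rangle-\mathbb E\|g''\|^2=b-\frac a{N-n}\ge\mathbb E\|\bar g\|^2-\frac{4a}N.\qquad\square$$

Let $u\in H^1$ be real and either normalized or zero. Put
$$q=1-|u\rangle\langle u|,\qquad\mathcal N_+=\sum_jq_j,\qquad\mathcal T=\sum_jq_j(1-\Delta_j)q_j,$$
$$R(k)=N^{-1/2}\sum_j\big(e^{-ikx_j}-\widehat{u^2}(k)\big).$$

**Lemma 2.** Let $\|u\|=1$ and let $g$ be bounded and Hilbert-valued. Suppose $\int gu^2=0$, $\int\|g\|^2u^2\le a^2$, and $\sum_j\|g(x_j)\|^2\le a^2N$ almost surely in the state $\Psi$. Then
$$N\,\mathbb E\|\bar g\|^2\le a^2\big(1+2\langle\mathcal N_+\rangle_\Psi^{1/2}\big)^2 .$$

*Proof.* Put $G=N\bar g$, $S^2=\mathbb E\|G\|^2$, $G_j=G-g(x_j)$ and $F_j=\operatorname{Re}\langle g(x_j),G_j\rangle$. Then $S^2\le a^2N+\sum_j\mathbb EF_j$. Since $(1-q_j)F_j(1-q_j)=0$,
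$$\mathbb EF_j\le\|q_j\Psi\|\big(\|F_j\Psi\|+\|F_j(1-q_j)\Psi\|\big).$$
We have $\|F_j\Psi\|^2\le\mathbb E\|g(x_j)\|^2\|G_j\|^2$ and $\|F_j(1-q_j)\Psi\|^2\le a^2\mathbb E\|G_j\|^2$. Almost surely $\|G_j\|\le\|G\|+a\sqrt N$. So each of these two quantities sums over $j$ to at most $a^2N(S+a\sqrt N)^2$. Cauchy–Schwarz gives
$$S^2-a^2N\le2a\sqrt N\,\langle\mathcal N_+\rangle^{1/2}(S+a\sqrt N).$$
Divide by $S+a\sqrt N$. $\square$

For $1\le K<\Lambda<\infty$, put
$$\beta=\frac{v\,1_{K<|k|\le\Lambda}}{k^2+\omega},\qquad U=U_{K,\Lambda}=W(-\beta R),\qquad W(\xi)=e^{a^*(\xi)-a(\xi)} .$$
The unitary $U$ preserves the position law and commutes with $a_k$ for $|k|\le K$. It preserves the form domain because $\beta\in L^2$ has compact support away from $0$.

Let $H_f^>$ be the field energy of the modes $|k|>K$, let $\omega_K=\inf_{|k|>K}\omega$, and put
$$\theta_K=\tau_K+\tau_K^2+(1+\omega_K^{-1/2})\int_{|k|>K}\frac{v^2}{k^2\sqrt\omega}\,dk+\int_{|k|>K}\frac{v^2}{|k|^3}\,dk .$$
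Assumption (1) gives $\theta_K=O(K^{-1/4})$ and, by dominated convergence, $c_K=o(K^{1/4})$.

**Lemma 3.** With $p_j=-i\nabla_j$,
$$U^*\Big(\sum p_j^2+H_f+\phi(v^\Lambda R)+c_\Lambda\Big)U=\sum p_j^2+H_f+\phi(v^KR)+c_K+Y,$$
where $\pm Y\le C_0\theta_K(\mathcal T+H_f^>+1)$. The constant $C_0$ depends only on $d$ and $\|u\|_{H^1}$. For $u=0$, Bose symmetry is not needed.

*Proof.* Let $\ell:H^1\to L^2$ be bounded with $\langle u,\ell u\rangle=0$. Then
$$N^{-1/2}\Big\|\sum_j\ell_j\Psi\Big\|\le C\|\ell\|_{H^1\to L^2}\,\|(\mathcal T+1)^{1/2}\Psi\|. \tag{8}$$
For the part $\ell q$ this is the triangle inequality and Cauchy–Schwarz. The remaining part is $b^*(\ell u)b(u)$, where $b,b^*$ are the particle annihilation and creation operators. Since $\ell u\perp u$, it contributes at most $\|\ell u\|\,\|(\mathcal N_++1)^{1/2}\Psi\|$.

Let $A_j=a(k\beta e^{-ikx_j})$. Then
$$U^*a_kU=a_k-\beta R,\qquad U^*p_jU=p_j+N^{-1/2}(A_j+A_j^*).$$
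No phase term appears because $\beta$ is even. Conjugation replaces the high-momentum part of $\phi(v^\Lambda R)$, together with the shift of $H_f$, by
$$\phi(k^2\beta R)-\int(2k^2+\omega)\beta^2|R|^2dk.$$
In the kinetic energy we use
$$p\cdot(A+A^*)+(A+A^*)\cdot p=2(p\cdot A+A^*\cdot p)-\phi(k^2\beta e^{-ikx}).$$
The constants add up to $\|k\beta\|^2+c_\Lambda-c_K=\int(2k^2+\omega)\beta^2dk$. Therefore $Y=Y_1+Y_2+Y_3$, where
$$Y_1=\phi(\beta L),\qquad L(k)=N^{-1/2}\sum_j\big(2e^{-ikx_j}k\cdot p_j-k^2\widehat{u^2}(k)\big),$$
$$Y_2=\frac1N\sum_j\big(A_j^2+A_j^{*2}+2A_j^*\cdot A_j\big),\qquad Y_3=-\int(2k^2+\omega)\beta^2\,(|R|^2-1)\,dk .$$

*Bound on $Y_1$.* As $u$ is real, $\langle u,2e^{-ikx}k\cdot pu\rangle=k^2\widehat{u^2}(k)$. Also $|\widehat{u^2}(k)|\le C/|k|$. So (8) gives
$$\|R(k)\Psi\|+|k|^{-1}\|L(k)\Psi\|\le C\|(\mathcal T+1)^{1/2}\Psi\|. \tag{9}$$
By Cauchy–Schwarz, $\pm Y_1\le C\tau_K(\mathcal T+H_f^>+1)$.

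*Bound on $Y_2$.* First, $A_j^*\cdot A_j\le\tau_K^2H_f^>$. Let $\Psi_n$ be the component of $\Psi$ with $n$ mesons of momentum larger than $K$. For $\xi$ supported in $|k|>K$, Cauchy–Schwarz and $2\sqrt{\omega\omega'}\le\omega+\omega'$ give
$$\|a(\xi)^2\Psi_n\|^2\le(n-1)\|\omega^{-1/4}\xi\|^4H_f^>[\Psi_n].$$
Pair $a(\xi)^2\Psi_n$ with $\Psi_{n-2}$ and sum over $n$. The number of these mesons is at most $H_f^>/\omega_K$. This gives $\pm Y_2\le C\theta_K(H_f^>+1)$.

*Bound on $Y_3$.* Direct computation gives $L(k)+L(-k)^*=2k^2R(k)$ and $[R(k)^*,L(-k)^*]=2k^2$. Hence
$$2k^2(|R(k)|^2-1)=R(k)^*L(k)+L(-k)^*R(k)^* .$$
By (9), $\pm(|R(k)|^2-1)\le C|k|^{-1}(\mathcal T+1)$. Since $(2k^2+\omega)\beta^2\le2v^2/k^2$, the lemma follows. $\square$

Take $u=0$ and $K$ large. The same estimates, applied to differences and polarized in the case of $Y_2$, show that $Y$ converges in form norm as $\Lambda\to\infty$. The transformed forms are uniformly coercive, so $E_{N,\Lambda}$ converges.

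## 3. Proofs of Theorems A and C

Take $u=0$ and put $\theta=2C_0\theta_K$, with $K$ so large that $\theta<1$. Lemma 3 gives
$$\pm(U^*H_{N,\Lambda}U-H_{N,K})\le\theta\Big(\sum_j(1-\Delta_j)+H_f^>\Big). \tag{10}$$
Use the trial states $U(\psi^{\otimes N}\otimes W(\xi)\Omega)$, where $\Omega$ is the vacuum, $\xi$ is supported in $|k|\le K$, and $\sqrt\omega\,\xi$ approaches $-\sqrt N\sigma_K(|\psi|^2)$. We obtain
$$E_{N,\Lambda}\le N\big(h[\psi]-\|\sigma_K(|\psi|^2)\|^2+\theta\|\psi\|_{H^1}^2\big)+c_K. \tag{11}$$

**Proof of Theorem A.** By (10) and (5),
$$U^*H_{N,\Lambda}U\ge\sum_j\big(h_j-\theta(1-\Delta_j)\big)-N\|\overline{f^K}\|^2 .$$
Apply Lemma 1 to $U^*\Psi$, which has the same position law as $\Psi$, and use (7). For every state $\Psi$ this yields
$$\frac{\langle H_{N,\Lambda}\rangle_\Psi}N-e_H\ge(1-C\theta)\,\mathbb E[\mathcal E(\psi)-e_H]-C\theta-\frac{8\|f^K\|^2}N. \tag{12}$$
Let $\Lambda$, $N$ and $K$ tend to infinity, in this order, in (11) and (12). This gives $E_N/N\to e_H$.

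If $f\in L^2$, the same argument works with $K=\infty$, $U=1$ and $\theta=0$, for $H_{N,\infty}-c_\infty$. Evenness is then not used. The case $N=1$ follows directly from (5). $\square$

**Proof of Theorem C.** A dilation by the factor $2g^2N$ gives $E(g,N)=2g^4N^2E_N$, where $E_N$ has the parameters
$$V=0,\qquad\kappa=\frac1{g^2N},\qquad\text{mass }m'=\frac{\kappa m}2,\qquad f^2=\frac1{k^2+m'^2}.$$
For $\kappa\le1$, the definition of $\theta_K$ gives $\theta_K\le CK^{-1/2}$ with an absolute constant. Also $\|f^K\|^2\le4\pi K$ and $c_K\le4\pi\kappa\log(1+K/\kappa)$.

For $m'=0$ we have $\|\sigma(\rho)\|^2=2\pi^2\iint\rho(x)\rho(y)|x-y|^{-1}dx\,dy$, so $e_H=4\pi^4E_P$. Thus (11) gives $\limsup E_N/N\le4\pi^4E_P$ as $\kappa\to0$, uniformly in $N$.

For the lower bound, (10) gives
$$U^*H_{N,\Lambda}U\ge\sum_j\big[(1-\theta)p_j^2+d\Gamma(\omega')+\phi(v'e^{-ikx_j})\big]-\theta N,$$
with $\omega'=\omega1_{|k|\le K}/N$ and $v'=v^K/\sqrt N$. It suffices to bound one bracket. Note that $v'^2/\omega'=f^2$ on $|k|\le K$, and that $\bar\omega=\sup\omega'\to0$ uniformly in $N$.

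Localize the particle to a ball of radius $L$, at cost $C/L^2$, and translate the ball to the origin. Divide $\{|k|\le K\}$ into $J$ cells $I_i$ of diameter at most $r$, and pick $k_i\in I_i$. Replace $e^{-ikx}$ by $e^{-ik_ix}$ on $I_i$. By (5), for $0<t<1$ this costs at most $t\,d\Gamma(\omega')+4\pi K(rL)^2/t$.

Put $a_i=a(v'1_{I_i})$ and $F_i=\int_{I_i}f^2$. Then
$$d\Gamma(\omega')\ge\sum_i\frac{a_i^*a_i}{F_i}\ge\sum_i\frac{a_ia_i^*}{F_i}-J\bar\omega .$$
The resulting operator is anti-normally ordered. By the coherent state resolution of the identity, we get a lower bound by replacing the $a_i$ with complex numbers and minimizing over them. For a particle density $\rho$ supported in the ball, the field terms then contribute at least
$$-\frac1{1-t}\sum_iF_i|\hat\rho(k_i)|^2\ge-\frac{\|\sigma(\rho)\|^2+8\pi KrL}{1-t}.$$
Altogether,
$$\frac{E_N}N\ge\frac{4\pi^4E_P}{(1-\theta)(1-t)^2}-\theta-\frac C{L^2}-\frac{4\pi K(rL)^2}t-\frac{8\pi KrL}{1-t}-J\bar\omega .$$
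Let $\kappa\to0$, $r\to0$, $L\to\infty$, $t\to0$ and $K\to\infty$, in this order. The lower bound did not use symmetry, and the trial states were symmetric. $\square$

## 4. The classical problem

From now on $e_H<e_0$. For $\eta\in L^2(\mathbb R^d)$ define the form $\Phi_\eta[\psi]=-2\operatorname{Re}\langle\eta,\sigma(|\psi|^2)\rangle$. By (6),
$$|\Phi_\eta[\psi]|\le C\|\eta\|\|\psi\|\|\psi\|_{H^1}.$$
Put
$$\mu(\eta)=\inf\operatorname{spec}(h+\Phi_\eta),\qquad h_\eta=h+\Phi_\eta-\mu(\eta)\ge0,\qquad\mathcal F(\eta)=\mu(\eta)+\|\eta\|^2 .$$
For normalized $\psi$,
$$h_\eta[\psi]+\mathcal F(\eta)=\mathcal E(\psi)+\|\eta-\sigma(|\psi|^2)\|^2. \tag{13}$$
Thus $\inf\mathcal F=e_H$. The sets $\mathcal A_\delta=\{\mathcal F<e_H+\delta\}$ are open, and they are bounded by (6), (7) and (13).

**Lemma 4.** There are $\delta_0,\gamma>0$ such that, for every $\eta\in\mathcal A_{\delta_0}$, the operator $h_\eta$ has a normalized ground state $u_\eta\ge0$ and satisfies $h_\eta\ge\gamma(1-|u_\eta\rangle\langle u_\eta|)$.

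*Proof.* It suffices to bound the second min-max value from below. Suppose instead that it tends to zero along a sequence with $\mathcal F(\eta_n)\to e_H$.

Then $h_{\eta_n}\le o(1)$ on a two-dimensional real subspace. By the intermediate value theorem, this subspace contains a function whose positive and negative parts $\psi_n^\pm$ both have norm one. The form is additive on these two parts, so $h_{\eta_n}[\psi_n^\pm]\to0$. By (13), both sequences $\psi_n^\pm$ minimize $\mathcal E$, and $\eta_n-\sigma((\psi_n^\pm)^2)\to0$.

We have $\liminf\|\sigma((\psi_n^+)^2)\|^2\ge e_0-e_H>0$. By (6), the same limit inferior with $\sigma_K$ is positive for some $K$. Now $\|\sigma_K(\rho)\|^2=\iint w_K(x-y)\rho(x)\rho(y)\,dx\,dy$, where $w_K\in C_0$ by the Riemann–Lebesgue lemma. So $(\psi_n^+)^2$ has mass bounded below in some ball of fixed radius.

Translate this ball to the origin, translating $V$ and $\eta_n$ as well. Along a subsequence, $\eta_n\rightharpoonup\eta$, and $\psi_n^\pm\to\psi^\pm$ weakly in $H^1$ and strongly in $L^2_{\rm loc}$. Then $\psi^+\ne0$ and $\psi^+\psi^-=0$. Since $x\mapsto\langle\xi,f_x^K\rangle$ belongs to $C_0$ for every $\xi\in L^2$ and every $K$, we get
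$$\sigma((\psi^+)^2)=\eta=\sigma((\psi^-)^2). \tag{14}$$

We next show that $\psi^\pm$ decay exponentially, and we drop the sign. Let $\zeta$ be real, Lipschitz and compactly supported. The IMS identity and Cauchy–Schwarz for the nonnegative form $h_{\eta_n}$ give
$$h_{\eta_n}[\zeta\psi_n]=\operatorname{Re}\langle\zeta^2\psi_n,h_{\eta_n}\psi_n\rangle+\|\psi_n\nabla\zeta\|^2=\|\psi\nabla\zeta\|^2+o(1).$$
Since $\limsup\mu(\eta_n)\le e_H<e_0$, there is $c>0$ with $h-\mu(\eta_n)\ge2c(1-\Delta)$ for large $n$. Also $\sigma((\zeta\psi_n)^2)$ converges in norm. Hence
$$2c\|\zeta\psi\|_{H^1}^2+\Phi_\eta[\zeta\psi]\le\|\psi\nabla\zeta\|^2 .$$
Split $\eta$ at a large momentum. The low part of $\Phi_\eta$ is a function in $C_0$, and the high part is small by (6). Therefore $c\|\zeta\psi\|^2\le\|\psi\nabla\zeta\|^2$ whenever $\zeta$ vanishes on a sufficiently large fixed ball.

By approximation this extends to bounded Lipschitz $\zeta$ vanishing on that ball. Take $\zeta=\vartheta e^{a\min(|x|,l)}$, where $\vartheta$ is a fixed cutoff equal to $1$ near infinity and $2a^2<c$. Letting $l\to\infty$ gives $e^{a|x|}\psi\in L^2$.

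The Fourier transforms of $(\psi^\pm)^2$ are thus real-analytic. By (14) they agree on $\{v\ne0\}$, which has positive measure. So $\psi^+=\psi^-$, a contradiction. $\square$

For $\eta\in\mathcal A_{\delta_0}$, define $q,\mathcal N_+,R,u_k,B$ and $M(s)$ as before, using $u=u_\eta$ and $h_\eta$. If $u\ge0$ minimizes $\mathcal E$ and $\eta=\sigma(u^2)$, then (13) gives $\mathcal F(\eta)=e_H$, $u_\eta=u$ and $h_\eta=h_u$.

**Lemma 5.** Let $\eta\in\mathcal A_\delta$ with $\delta\le\delta_0$, let $u=u_\eta$, and let $\|\psi\|=1$.

(a) $\|u\|_{H^1}\le C$, $\ q(1-\Delta)q\le Ch_\eta$, and $\langle u_k,h_\eta^{-1}u_k\rangle\le C/(1+k^2)$.

(b) $\int|x-z|^2u^2\le2d/\gamma$ for some $z$, and $\||\psi|^2-u^2\|_1\le2(h_\eta[\psi]/\gamma)^{1/2}$.

(c) $\|\eta-\sigma(u^2)\|\le\sqrt\delta$, and $\|\sigma(|\psi|^2-u^2)\|\le h_\eta[\psi]^{1/2}+2\sqrt\delta$.

(d) $\|M(s)\|\le\|M(0)\|\le1+C\delta^{1/4}$.

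*Proof.* (a) Use $1-\Delta\le C(h_\eta+1)$ and the gap. For the last bound, also use $(1+(p+k)^2)^{-1}\le2(1+p^2)/(1+k^2)$.

(b) For bounded real Lipschitz $\zeta$ we have $\gamma\operatorname{Var}_{u^2}(\zeta)\le h_\eta[\zeta u]=\|u\nabla\zeta\|^2$. Apply this to truncated coordinates. The second bound follows from $\||\psi|^2-u^2\|_1\le2\|q\psi\|$.

(c) By (13), $\|\eta-\sigma(|\psi|^2)\|^2\le h_\eta[\psi]+\delta$. Apply this to $u$ and to $\psi$.

(d) The first inequality is clear from (3). Let $\varphi\perp u$ be real with $h_\eta[\varphi]=1$. Put $n^2=1+t^2\|\varphi\|^2\le1+t^2/\gamma$ and $\psi_\pm=(u\pm t\varphi)/n$. Since $\psi_+^2-\psi_-^2=4tu\varphi/n^2$, part (c) gives
$$2\|B\varphi\|\le n+2n^2\sqrt\delta/t.$$
Take $t=\delta^{1/4}$. Real $\varphi$ suffice because $B$ intertwines complex conjugation with the conjugation $\xi(k)\mapsto\overline{\xi(-k)}$. $\square$

Define
$$\mathbb T=\sum_j(h_\eta)_j+H_f,\qquad\mathbb H^\Lambda=\mathbb T+\phi(v^\Lambda R)+c_\Lambda .$$
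Potential terms are unchanged by $U$. So Lemmas 3 and 5(a) give a constant $C_1>0$ such that, with $\varepsilon_K=C_1K^{-1/4}$ and uniformly on $\mathcal A_{\delta_0}$,
$$\pm\big(U_{K,\Lambda}^*\mathbb H^\Lambda U_{K,\Lambda}-\mathbb H^K\big)\le\varepsilon_K(\mathbb T+1). \tag{15}$$
Note that $\varepsilon_Kc_K\to0$. We also need
$$U_{K,\Lambda}^*H_fU_{K,\Lambda}\le C(\mathbb T+1),\qquad U_{K,\Lambda}^*\mathbb TU_{K,\Lambda}\le C(\mathbb T+1)+2c_\Lambda. \tag{16}$$
The first bound follows from $U^*H_fU\le2H_f+2\int\omega\beta^2|R|^2dk$ and (9). For the second, put $T=\sum_j(h_\eta)_j\ge0$. The terms linear in $\beta$ cancel in
$$U^*TU+UTU^*=2T+2Y_2+2\|k\beta\|^2.$$
Now use $UTU^*\ge0$ and $\|k\beta\|^2\le c_\Lambda$.

## 5. The stabilized Bogoliubov Hamiltonian

Fix $K$ with $\varepsilon=\varepsilon_K\le\frac14$. By Lemma 5(d), we may restrict to a set $\mathcal A_{\delta(K)}$ on which $\|M(0)\|\le1+\varepsilon/2$.

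On $\Gamma_s(u^\perp)\otimes\Gamma_s(L^2)$, write again $\mathbb T=d\Gamma(h_\eta)+H_f$, and define
$$R_\infty(k)=b^*(u_{-k})+b(u_k),\qquad\mathbb Q=(1+\varepsilon)\mathbb T+\phi(v^KR_\infty),$$
$$\mathcal B_K(\eta)=\inf\operatorname{spec}\mathbb Q+c_K .$$

**Lemma 6.**

(a) $\mathbb Q\ge\frac\varepsilon2\mathbb T-C_K$, and $\inf\operatorname{spec}\mathbb Q\le0$.

(b) $\mathcal B_K$ is continuous in $\eta$. With $M^K(s)=(1+\varepsilon)^{-2}1_{|k|\le K}M(s)1_{|k|\le K}$,
$$\mathcal B_K(\eta)=c_K+\frac{1+\varepsilon}{2\pi}\int_0^\infty\operatorname{Tr}\log(1-M^K(s))\,ds. \tag{17}$$

(c) For nonnegative minimizers $u$, the integrals in (4) converge absolutely, and $\mathcal B_K(\sigma(u^2))\to\mathcal B(u)$ uniformly in $u$ as $K\to\infty$.

*Proof.* (a) We have $R_\infty^*R_\infty\le2b^*(u_{-k})b(u_{-k})+2b^*(u_k)b(u_k)+2$. Hence
$$\int_{|k|\le K}f^2R_\infty^*R_\infty\,dk\le4\,d\Gamma(B^*B)+2\|f^K\|^2\le\|M(0)\|\,d\Gamma(h_\eta)+2\|f^K\|^2 .$$
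Apply (5) with $t=1$. The vacuum gives the upper bound.

(b) Put $B'=1_{|k|\le K}B/(1+\varepsilon)$. This is a Hilbert–Schmidt operator, real for the two conjugations in Lemma 5.

Suppose first that it couples only finitely many real eigenvectors of $h_\eta$ and $\omega$. Then $\mathbb Q/(1+\varepsilon)$ is a finite system of oscillators plus decoupled modes. Its ground state energy is $\frac12\operatorname{Tr}(\mathsf D^{1/2}-h_\eta\oplus\omega)$, where
$$\mathsf D=\begin{pmatrix}h_\eta^2&2h_\eta^{1/2}B'^*\omega\\2\omega B'h_\eta^{1/2}&\omega^2\end{pmatrix}.$$
Formula (17) follows from $\int_0^\infty\log\frac{a^2+s^2}{b^2+s^2}\,ds=\pi(a-b)$ and the Schur complement formula for $\det(\mathsf D+s^2)$.

In general, replace $h_\eta$ and $\omega$ by step functions of themselves, accurate within a factor $1+1/n$. Approximate $B'$ in Hilbert–Schmidt norm by couplings of the finite type above. By (5), $\mathbb Q$ changes by $o(1)(\mathbb T+1)$, so its infimum converges by (a).

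The approximating operators $M^K(s)$ converge in trace norm. They have norm at most $1-c$ for some $c>0$, and trace at most $C_K/(1+s^2)$. Dominated convergence proves (17).

The resolvent of $h_\eta$ is norm continuous in $\eta$. By the gap, $u_\eta$ is continuous in $L^2$, so $B'$ is continuous in Hilbert–Schmidt norm. The same domination gives continuity of $\mathcal B_K$.

(c) Put $l(x)=\log(1-x)+x$. Integrating the linear term in (17) over $s$ gives
$$\mathcal B_K=c_K-\frac1{1+\varepsilon}\int_{|k|\le K}v^2\langle u_k,(h_u+\omega)^{-1}u_k\rangle\,dk+\frac{1+\varepsilon}{2\pi}\int_0^\infty\operatorname{Tr}l(M^K(s))\,ds. \tag{18}$$

Let $j_k=2e^{ikx}k\cdot pu$. Then $h_ue^{ikx}u=k^2e^{ikx}u+j_k$ and $\langle e^{ikx}u,j_k\rangle=0$. Using this relation twice gives
$$\langle u_k,(h_u+\omega)^{-1}u_k\rangle=\frac1{k^2+\omega}+\frac{\langle j_k,(h_u+\omega)^{-1}j_k\rangle}{(k^2+\omega)^2}-\frac{|\widehat{u^2}(k)|^2}\omega .$$
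So the first bracket in (4) is bounded in modulus by $C/(\omega k^2)$ for $|k|\ge1$. It is trivially bounded by $1/\omega$ for $|k|\le1$. These bounds are integrable against $v^2$. As $\varepsilon_Kc_K\to0$, the first two terms of (18) converge uniformly to the first integral in (4).

By Lemma 5(a), assumption (1) and $\omega^2+s^2\ge\omega^{5/4}s^{3/4}$,
$$\operatorname{Tr}M(s)\le C\int\frac{v^2\omega\,dk}{(\omega^2+s^2)(1+k^2)}\le C(1+s)^{-3/4},\qquad\operatorname{Tr}\big(1_{|k|>K}M(s)1_{|k|>K}\big)\le C\tau_K^2 .$$
In particular, $M^K(s)\to M(s)$ in trace norm, uniformly in $u$.

At a minimizer, $\|M(0)\|\le1$. Fix $L$ with $C\tau_L^2\le\frac12$, and put $t=s^2/(\omega_L^2+s^2)$. Then $Z_s^2\le1-t+t1_{|k|>L}$, so
$$\|M(s)\|\le\|M(0)^{1/2}Z_s^2M(0)^{1/2}\|\le1-t/2 .$$
Thus $\operatorname{Tr}l(M^K(s))\to\operatorname{Tr}l(M(s))$ uniformly in $u$, for each $s>0$.

Since $|l(x)|\le x^2(1+|\log(1-x)|)$, all these traces are dominated by the integrable function $C(1+s)^{-3/2}(1+|\log\min(s,1)|)$. This proves (c). $\square$

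**Lemma 7.** Fix $K$ and let $\mathcal F(\eta_N)\to e_H$. With $\eta=\eta_N$, put $\mathbb K_N=(1+\varepsilon)\mathbb T+\phi(v^KR)$ on the $N$-particle space. Then
$$\inf\operatorname{spec}\mathbb K_N=\inf\operatorname{spec}\mathbb Q+o(1).$$
This value is attained up to $o(1)$ by states with $\langle\mathbb T\rangle\le C_K$.

*Proof.* Choose $\delta_N\to0$ with $\eta_N\in\mathcal A_{\delta_N}$. Apply Lemma 1 with $g(x)=f_x^K-\sigma_K(u^2)$, and then Lemma 5(c). This gives
$$\int_{|k|\le K}f^2|R|^2dk\le(1+\tfrac\varepsilon2)\sum_j(h_\eta)_j+a_N,\qquad a_N=C_K(1+N\delta_N)=o(N).$$
By (5), $\mathbb K_N\ge\frac\varepsilon2\mathbb T-a_N$.

The excitation map of [LNSS] identifies the particle space with the sectors $\mathcal N_+\le N$ of $\Gamma_s(u^\perp)$. It sends $\sum_j(q\ell q)_j$ to $d\Gamma(q\ell q)$. For $\varphi\perp u$, it sends $b^*(\varphi)b(u)$ to $b^*(\varphi)\sqrt{N-\mathcal N_+}$. Thus
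$$R(k)=b^*(u_{-k})\sqrt{1-\tfrac{\mathcal N_+}N}+\sqrt{1-\tfrac{\mathcal N_+}N}\,b(u_k)+N^{-1/2}d\Gamma\big(q(e^{-ikx}-\widehat{u^2}(k))q\big).$$

Choose $n=n_N$ with $a_N\ll n\ll N$. For vectors supported in $\mathcal N_+\le2n$,
$$\|(R-R_\infty)\Psi\|\le C\sqrt{n/N}\,\|(\mathcal N_++1)^{1/2}\Psi\|.$$
On such vectors, therefore, $\pm(\mathbb K_N-\mathbb Q)\le o(1)(\mathbb T+1)$.

Take smooth functions $\chi_1,\chi_2$ of $\mathcal N_+/n$ with $\chi_1^2+\chi_2^2=1$, supported in $\mathcal N_+\le2n$ and $\mathcal N_+\ge n$ respectively. In both Hamiltonians, the terms not commuting with $\mathcal N_+$ change it by one. Localization multiplies these terms by $1+O(n^{-2})$. Hence, for $\mathbb A=\mathbb K_N$ or $\mathbb Q$,
$$\pm\Big(\mathbb A-\sum_i\chi_i\mathbb A\chi_i\Big)\le C_Kn^{-2}(\mathbb T+1).$$

On the support of $\chi_1$, Lemma 6(a) gives $\mathbb Q-o(1)(\mathbb T+1)\ge\inf\operatorname{spec}\mathbb Q-o(1)$. On the support of $\chi_2$ we have $\mathbb T\ge\gamma n\gg a_N$, so $\mathbb K_N-o(1)(\mathbb T+1)\ge0$. This proves the lower bound.

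For the upper bound, take a normalized $\Xi$ with $\mathbb Q[\Xi]\le\inf\operatorname{spec}\mathbb Q+1/N$. Then $\mathbb T[\Xi]\le C_K$ and $\|\chi_2\Xi\|\to0$. Since $\mathbb Q\ge-C_K$, the localization formula gives $\mathbb Q[\chi_1\Xi]\le\inf\operatorname{spec}\mathbb Q+o(1)$. Use $\chi_1\Xi/\|\chi_1\Xi\|$ as trial state. $\square$

## 6. Almost minimizing states with boundedly many excitations

An arbitrary low-energy state may be spread over many minimizers. The next proposition selects one condensate at arbitrarily small cost in total energy. Fix $K_0$ with $\varepsilon_{K_0}\le\frac14$.

**Proposition 8.** Let $\Lambda=\Lambda_N\to\infty$ and $\delta>0$. For all large $N$ there are $\eta\in\mathcal A_{\delta_0}$ and a state $\Xi$ such that, with $\Theta=U_{K_0,\Lambda}^*\Xi$,
$$N\mathcal F(\eta)+\langle\mathbb H^\Lambda\rangle_\Xi\le E_{N,\Lambda}+\delta,\qquad\langle\mathbb H^\Lambda\rangle_\Xi\ge\tfrac14\langle\mathbb T\rangle_\Theta-C_\delta .$$

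*Proof.* Write $H=H_{N,\Lambda}$ and $E=E_{N,\Lambda}$. By (11) and (12), any sequence of states with energy at most $E+O(1)$ satisfies
$$\mathbb E\,\mathcal E(\psi)\to e_H, \tag{19}$$
where $\psi$ is the random function of Lemma 1.

For symmetric real Lipschitz functions $\chi_z(x_1,\dots,x_N)$ with $\sum_z\chi_z^2=1$, the IMS formula reads
$$\sum_z(H-E)[\chi_z\Psi]=(H-E)[\Psi]+\mathbb E\sum_{z,j}|\nabla_j\chi_z|^2. \tag{20}$$
Every term on the left is nonnegative.

Start with a state of energy at most $E+1/N$ and finite expected meson number. The latter property survives the localizations below. Let $r\in(0,\frac12)$, to be fixed in Step 5 independently of $N$.

*Step 1: locating the particles.* Apply Lemma 5(b) with $\eta=\sigma(\psi^2)$, and use (13) and (19). There is $L=L(r)$ such that, with probability tending to one, $\psi^2$ has mass at least $1-r/4$ in a ball of radius $L$ centred at a point of $\mathbb Z^d$.

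Take $\zeta\in C_c^\infty$ with $0\le\zeta\le1$ and $\zeta=1$ on $|x|\le L$. For $z\in\mathbb Z^d$ put $n_z=N^{-1}\sum_j\zeta(x_j-z)$. Apply Lemma 1 to the $\ell^2$-valued function $g=(\zeta(\cdot-z))_z$. It shows that $\max_zn_z\ge1-r/2$ with probability tending to one.

Let $\vartheta:\mathbb R\to[0,1]$ be Lipschitz, equal to $0$ below $1-r$ and to $1$ above $1-r/2$. Put $\vartheta_z=\vartheta(n_z)$ and $\vartheta_\infty=(1-\sum_z\vartheta_z)_+$. Normalize this family in $\ell^2$ to obtain $(\chi_z)_{z\in\mathbb Z^d\cup\{\infty\}}$.

Since $\sum_zn_z\le C_r$, at most $C_r$ of the $\vartheta_z$ are nonzero at any configuration. Hence $\sum_{z,j}|\nabla_j\chi_z|^2\le C_r/N$. Also $\|\chi_\infty\Psi\|\to0$.

By (20), for some $z\in\mathbb Z^d$ the normalization of $\chi_z\Psi$ has energy $E+o(1)$. In this state $n_z\ge1-r$ almost surely.

*Step 2: localizing the fluctuations.* Write $\zeta(\cdot-z)=\sum_{i=1}^D\zeta_i$, with smooth $\zeta_i\ge0$ whose supports have diameter at most $r$. Pick $y_i\in\operatorname{supp}\zeta_i$. The variables $X_i=N^{-1/2}\sum_j\zeta_i(x_j)$ satisfy $\sum_j|\nabla_jX_i|^2\le C_r$.

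Use a quadratic partition of unity in $(X_1,\dots,X_D)\in\mathbb R^D$, subordinate to cubes of side $\ell$. The cost in (20) is at most $C_r/\ell^2$, which is at most $\delta/2$ for a suitable $\ell=\ell(r,\delta)$.

We obtain a state, again called $\Psi$, of energy at most $E+\delta$. In this state $n_z\ge1-r$, and each $X_i$ lies in a fixed interval of length $\ell$.

Put $g^K(x)=f_x^K-\sum_i\zeta_i(x)f^K_{y_i}$. Since $x\mapsto f_x^K$ is bounded and Lipschitz, $\|g^K(x)\|\le C_K(r+1-\zeta(x-z))$. Consequently,
$$\frac1N\sum_j\|g^K(x_j)\|^2\le C_Kr\ \text{ a.s.},\qquad N\operatorname{Var}\overline{f^K}\le2N\operatorname{Var}\overline{g^K}+C_{K,r,\delta}. \tag{21}$$

*Step 3: the classical field.* Let $\rho$ and $\psi$ now refer to this state, and put $\eta=\sigma_\Lambda(\rho)$. Averaging (13) gives
$$\mathcal F(\eta)+\mathbb E\,h_\eta[\psi]=\mathbb E\,\mathcal E(\psi)+\mathbb E\|\eta-\sigma(\psi^2)\|^2 .$$
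In the last term, the momenta $|k|>K$ contribute at most $C\tau_K^2$, by (6), (7) and (19). By Lemma 1 and (21), the momenta $|k|\le K$ contribute at most
$$2\operatorname{Var}\overline{f^K}+C_K/N\le C_Kr+o(1).$$
So, for large $N$,
$$\mathcal F(\eta)-e_H+\mathbb E\,h_\eta[\psi]\le\nu(r):=r+\inf_K\big(C\tau_K^2+C_Kr\big),$$
and $\nu(r)\to0$ as $r\to0$.

For small $r$ we thus have $\eta\in\mathcal A_{\delta_0}$. With $u=u_\eta$, Lemma 5(b) gives
$$\|\rho-u^2\|_1\le\mathbb E\|\psi^2-u^2\|_1\le C\sqrt{\nu(r)}. \tag{22}$$

*Step 4: centring the field.* Let $\xi(k)=\langle a_k\rangle_\Psi$ and $\Xi=W(-\xi)\Psi$. Then $\langle a_k\rangle_\Xi=0$, and
$$\langle H\rangle_\Psi=\Big\langle\sum_jh_j+H_f+\phi(v^\Lambda R)+c_\Lambda\Big\rangle_\Xi+\|\sqrt\omega\,\xi\|^2+2\sqrt N\operatorname{Re}\langle\sqrt\omega\,\xi,\eta\rangle .$$
The last two terms are together at least $-N\|\eta\|^2$. Also $\langle\sum_j(\Phi_\eta)_j\rangle_\Xi=-2N\|\eta\|^2$. Therefore $\langle H\rangle_\Psi\ge N\mathcal F(\eta)+\langle\mathbb H^\Lambda\rangle_\Xi$, which is the first claim.

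*Step 5: coercivity.* The state $\Theta$ has the same position law as $\Psi$, and $\langle a_k\rangle_\Theta=0$ for $|k|\le K_0$. So we may replace $R$ by $R-\mathbb ER$ in $\langle\phi(v^{K_0}R)\rangle_\Theta$. Then (15) and (5) with $t=\frac14$ give
$$\langle\mathbb H^\Lambda\rangle_\Xi\ge\tfrac12\langle\mathbb T\rangle_\Theta-4N\operatorname{Var}\overline{f^{K_0}}-1 .$$

By (21) and (22), Lemma 2 applies to $\Theta$ and $g^{K_0}-\int g^{K_0}u^2$, with $a^2=C_{K_0}(r+\sqrt{\nu(r)})$. Using (21) once more, and $\gamma\mathcal N_+\le\mathbb T$,
$$4N\operatorname{Var}\overline{f^{K_0}}\le\frac{64a^2}\gamma\langle\mathbb T\rangle_\Theta+C_{r,\delta}.$$
Fix $r$ so small that $\nu(r)<\delta_0$ and $a^2\le\gamma/256$. The second claim follows. $\square$

## 7. Proof of Theorem B

For $K>K_0$ put
$$\mathcal B_K^*=\lim_{\delta\downarrow0}\ \inf_{\eta\in\mathcal A_\delta}\mathcal B_K(\eta).$$
This number is finite by Lemma 6(a).

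**Upper bound.** Choose $\eta=\eta_N\in\mathcal A_{1/N^2}$ with $\mathcal B_K(\eta_N)\to\mathcal B_K^*$. By continuity, we may take $\eta_N$ supported in a compact subset of $\mathbb R^d\setminus\{0\}$. For large $\Lambda$ and $W=W(-\sqrt N\eta/\sqrt\omega)$,
$$W^*H_{N,\Lambda}W=N\mathcal F(\eta)+\mathbb H^\Lambda+\sqrt N\,\phi\big(\sqrt\omega\,(\sigma_\Lambda(u^2)-\eta)\big).$$
Evaluate this in $U_{K,\Lambda}\Xi_N$, where $\Xi_N$ is the trial state of Lemma 7.

By Lemma 5(c), $\|\sigma_\Lambda(u^2)-\eta\|\le1/N$. With (16), the last term is therefore $O(N^{-1/2})$, uniformly in $\Lambda$. By (15), the middle term is at most $\langle\mathbb K_N\rangle_{\Xi_N}+c_K+\varepsilon_K$. Hence
$$\limsup_N(E_N-Ne_H)\le\mathcal B_K^*+\varepsilon_K. \tag{23}$$

**Lower bound.** Choose $\Lambda_N\to\infty$ with $|E_{N,\Lambda_N}-E_N|\le1/N$. Fix $\delta>0$ and take $\eta_N,\Xi,\Theta$ from Proposition 8. That proposition and (23), used for one fixed $K$, give
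$$N(\mathcal F(\eta_N)-e_H)+\langle\mathbb T\rangle_\Theta\le C_\delta .$$
In particular, $\mathcal F(\eta_N)\to e_H$.

For any $K>K_0$ and large $N$, put $\Theta_K=U_{K,\Lambda_N}^*\Xi=U_{K_0,K}\Theta$. By (16), $\langle\mathbb T\rangle_{\Theta_K}\le C_\delta+2c_K$, with $C_\delta$ independent of $K$. By (15),
$$E_N-Ne_H+\delta+\frac1N\ge\langle\mathbb H^{\Lambda_N}\rangle_\Xi\ge\langle\mathbb K_N\rangle_{\Theta_K}+c_K-2\varepsilon_K\big(\langle\mathbb T\rangle_{\Theta_K}+1\big).$$
Lemma 7 now yields
$$\liminf_N(E_N-Ne_H)\ge\mathcal B_K^*-\delta-\varepsilon_K(C_\delta+4c_K). \tag{24}$$

For fixed $K$, (23) and (24) show that $E_N-Ne_H$ is bounded. Now let $K\to\infty$, using $\varepsilon_Kc_K\to0$, and then let $\delta\to0$. Both of the following limits exist, and they agree:
$$\lim_{N\to\infty}(E_N-Ne_H)=\lim_{K\to\infty}\mathcal B_K^* .$$
This proves (a).

**Identification of the limit.** Assume the compactness hypothesis of (b). Take $\eta_n$ with $\mathcal F(\eta_n)\to e_H$ and $\mathcal B_K(\eta_n)\to\mathcal B_K^*$. By (13), $u_{\eta_n}$ is a minimizing sequence for $\mathcal E$.

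Translations preserving $V$ preserve $\mathcal F$ and $\mathcal B_K$, so we may assume $u_{\eta_n}\to u$ in $L^2$. By (6) and Lemma 5(c), $\eta_n\to\sigma(u^2)$. By lower semicontinuity of $h$, the function $u$ is a minimizer.

Continuity of $\mathcal B_K$ gives $\mathcal B_K^*=\min_u\mathcal B_K(\sigma(u^2))$, the minimum being over nonnegative minimizers. By Lemma 6(c), this converges to $\inf_u\mathcal B(u)$. The infimum is attained, because $\mathcal B$ is a uniform limit of continuous functions and the set of minimizers is compact modulo these translations. This proves (b). $\square$
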